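\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\def\C{{\cal C}}
\def\J{{\cal J}}
\def\N{{\cal N}}
\def\R{{\mathbb R}}
\def\Q{{\sf Q}}
\def\P{{\sf P}}
\def\E{{\sf E}}
\def\1{{\sf 1}}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp Cheeger type inequalities for entropy contraction\\ of finite Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Montenegro bounded the spectral gap of a finite Markov kernel by the $f$-congestion $\C_f$ of its evolving set process. We strengthen the conclusion from eigenvalues to relative entropy. If $H$ is the binary entropy function, then one step of any finite Markov kernel contracts relative entropy to stationarity by a factor $\sqrt{\C_H}$, and the exponent $1/2$ is best possible. A two-sided Cheeger inequality follows: the entropy contraction constant is determined, up to a square, by starting the walk from the stationary distribution restricted to a set. For expanders it is determined in this way up to a constant factor. Edge, vertex and mixed bounds are also obtained.

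\vspace{1ex}
\noindent {\bf Keywords}: Markov chain, evolving sets, Cheeger inequality, strong data processing, modified log-Sobolev inequality.
\end{abstract}

\section{Introduction}

A Cheeger inequality reduces a question about all functions on a state space to a question about sets. For the spectral gap such inequalities go back to Alon \cite{Alon}, Lawler and Sokal \cite{LS}, and Jerrum and Sinclair \cite{JS}. Montenegro \cite{Mon} derived the edge, vertex and mixed versions from a single theorem about the evolving sets of Morris and Peres \cite{MP}: every non-trivial eigenvalue has magnitude at most the $f$-congestion $\C_f$.

The analogue of the spectral gap for relative entropy is the largest $\delta$ such that
$$
D(\sigma\P\|\pi)\leq(1-\delta)\,D(\sigma\|\pi)\qquad\textrm{for every distribution }\sigma .
$$
A lower bound on $\delta$ gives one on the spectral gap and on the modified log-Sobolev constant of \cite{BT}, and neither implication can be reversed \cite{CCGP}. The usual lower bounds on $\delta$ start from another functional inequality, such as a log-Sobolev inequality \cite{Miclo} or hypercontractivity \cite{AG,Salez}, or from a curvature condition \cite{CMS}. Isoperimetry has entered through the log-Sobolev constant \cite{Houdre}, which is at most $1/\log(1/\min_x\pi(x))$ and can be far smaller than $\delta$. Evolving sets are known to bound the relative entropy after $n$ steps from a state $x$ by $\C_{a\log(1/a)}^{\,n}\log(1/\pi(x))$ \cite{Mon2,MT}, but this does not control the effect of one step on a general distribution. Testing particular distributions, such as the point masses studied in \cite{Jadhav}, bounds $\delta$ only from above.

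We prove that congestion bounds $\delta$ itself. With $H$ the binary entropy function, Theorem \ref{thm:main} states that
$$
\delta\geq1-\sqrt{\C_H}\geq\tfrac12\,(1-\C_H),
$$
with no assumption of reversibility or laziness. The constant $1/2$ is optimal. It follows that if $h_{ent}$ is defined like $\delta$, but using only the restrictions of $\pi$ to sets of size at most $1/2$, then
$$
h_{ent}\geq\delta\geq h_{ent}^2/20 .
$$
We know of no earlier two-sided estimate of $\delta$ in terms of sets that holds for all finite kernels with universal constants.

The argument of \cite{Mon} takes $n$-th roots in a mixing bound, and so it can only detect eigenvalues. We replace it by a one-step comparison, Theorem \ref{thm:compare}, which applies to every function on the state space. For concave $f$, a class containing all the choices made in \cite{Mon}, the eigenvalue theorem is a consequence of this comparison.

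Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} proves the main theorem. The two-sided inequality and the edge and vertex bounds are derived in Section \ref{sec:cheeger}. Section \ref{sec:sharp} shows that $1/2$ cannot be improved. Some calculus is deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\P$ is an irreducible Markov kernel on a finite set $V$, $|V|\geq2$, with stationary distribution $\pi$. We write $\Q(A,B)=\sum_{x\in A,y\in B}\pi(x)\P(x,y)$ for the ergodic flow, $\P^*$ for the time-reversal, and $\P\psi(x)=\sum_y\P(x,y)\psi(y)$. Let $\lambda_*$ be the largest magnitude of a non-trivial eigenvalue of $\P$, and let $\lambda_{\P\P^*}$ be the spectral gap of $\P\P^*$.

Logarithms are natural. For a probability measure $\mu$ put $\Ent_\mu(g)=\E_\mu\, g\log g-\E_\mu g\,\log\E_\mu g$. An entropy without subscript, or an integral without limits, is taken over $(0,1)$, by default with Lebesgue measure. Relative entropy satisfies
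\begin{equation}\label{eqn:DV}
D(\sigma\|\pi)=\Ent_\pi(\sigma/\pi)=\sup_{\psi:\ \E_\pi\psi=0}\left\{\E_\sigma\psi-\log\E_\pi e^\psi\right\}.
\end{equation}
The entropy contraction constant is
$$
\delta=1-\sup_{\sigma\neq\pi}\frac{D(\sigma\P\|\pi)}{D(\sigma\|\pi)} .
$$
Taking $\sigma$ close to $\pi$ gives the standard relation $\delta\leq\lambda_{\P\P^*}\leq1-\lambda_*^2$ \cite{AG}.

\begin{definition}[\cite{MP,Mon}]
For $A\subset V$ and $u\in[0,1]$ let $A_u=\{y:\P^*(y,A)\geq u\}$. If $f:[0,1]\to\R_+$ is positive on $(0,1)$, the {\em $f$-congestion} is
$$
\C_f=\max_{A\neq\emptyset,V}\C_f(A),\qquad \C_f(A)=\frac{\int f(\pi(A_u))\,du}{f(\pi(A))} .
$$
\end{definition}

For every $\psi:V\to\R$ the definition of $A_u$ gives
\begin{equation}\label{eqn:intertwine}
\sum_{x\in A}\pi(x)\,\P\psi(x)=\int\sum_{y\in A_u}\pi(y)\psi(y)\,du .
\end{equation}
In particular $\int\pi(A_u)\,du=\pi(A)$, so $\C_f\leq1$ when $f$ is concave. We will mostly use
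$$
H(a)=a\log\frac1a+(1-a)\log\frac1{1-a},\qquad \xi(a)=H'(a)=\log\frac{1-a}{a} .
$$
Since $(A^c)_u=(A_{1-u})^c$ for all but finitely many $u$, we have $\C_H(A)=\C_H(A^c)$.

Finally, let $\psi^\downarrow$ be the non-increasing function on $(0,1)$ having the same distribution as $\psi$ has under $\pi$, and let $L_\psi(a)=\int_0^a\psi^\downarrow$. This curve is concave and piecewise linear, and
\begin{equation}\label{eqn:lorenz}
\sum_{x\in B}\pi(x)\psi(x)\leq L_\psi(\pi(B)),
\end{equation}
with equality when $B$ is an upper level set of $\psi$. Its use for Markov chains is due to Lov\'asz and Simonovits \cite{LoSi}.

\section{A Generalized Cheeger Inequality for Entropy}\label{sec:main}

\begin{theorem}\label{thm:main}
For every finite, irreducible Markov kernel and every distribution $\sigma$,
$$
D(\sigma\P\|\pi)\leq\sqrt{\C_H}\;D(\sigma\|\pi).
$$
Hence
$$
1-\lambda_*^2\geq\lambda_{\P\P^*}\geq\delta\geq1-\sqrt{\C_H}\geq\frac{1-\C_H}2 .
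$$
\end{theorem}

The proof has two parts. We first cut the curve $L_\psi$ into layers and show that a step of the chain truncates every layer. We then show that this truncation lowers $\int e^{\psi^\downarrow}$ by enough to apply \eqref{eqn:DV}.

\subsection{Comparison of Lorenz curves}

In this subsection, except in Corollary \ref{cor:eigen}, $f$ is continuous and strictly concave with $f(0)=f(1)=0$.

\begin{definition}
A {\em layering} is a decreasing family $(K_t)_{t\geq0}$ of subsets of $[0,1]$ that changes at finitely many values of $t$ and equals $\{0,1\}$ for large $t$. Each $K_t$ must be a finite union of closed intervals, single points allowed, having $0$ and $1$ as isolated points. The components of $[0,1]\setminus K_t$ are its {\em gaps}. We write $f_{K_t}$ for the continuous function that equals $f$ on $K_t$ and is affine on each gap.
\end{definition}

The function $f_{K_t}$ is concave, lies between $0$ and $f$, and is non-increasing in $t$. The next lemma is an elementary relative of $K$-divisibility in interpolation theory \cite{BK}.

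\begin{lemma}\label{lem:layers}
If $\E_\pi\psi=0$ then $L_\psi=\int_0^\infty f_{K_t}\,dt$ for some layering.
\end{lemma}

\begin{proof}
We treat any concave piecewise linear $L$ with $L(0)=L(1)=0$, by induction on its number of corners. With no corners, $L=0$. Otherwise let $K$ consist of $0$, $1$ and the corners. By strict concavity $f_K$ has the same corners as $L$. Let $\tau>0$ be the least ratio, over these corners, of the drop in slope of $L$ to that of $f_K$. Then $L-\tau f_K$ is concave and its corners are a proper subset of those of $L$. Put $K_t=K$ for $t<\tau$, and continue with a layering for $L-\tau f_K$.
\end{proof}

\begin{theorem}\label{thm:compare}
If $\E_\pi\psi=0$, $L_\psi=\int_0^\infty f_{K_t}\,dt$ and $c\geq\C_f$, then
$$
L_{\P\psi}\leq\int_0^\infty\min\{f_{K_t},\,cf\}\,dt\qquad\textrm{on }[0,1].
$$
\end{theorem}

\begin{proof}
Let $A$ be an upper level set of $\P\psi$, and let $a=\pi(A)$. By \eqref{eqn:intertwine} and \eqref{eqn:lorenz},
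$$
L_{\P\psi}(a)\leq\int L_\psi(\pi(A_u))\,du=\int_0^\infty\!\!\int f_{K_t}(\pi(A_u))\,du\,dt .
$$
The inner integral is at most $f_{K_t}(a)$ by Jensen's inequality. It is also at most $cf(a)$, because $f_{K_t}\leq f$. This proves the claim at $0$, at $1$ and at the corners of $L_{\P\psi}$. Between these points the left side is affine and the right side is concave.
\end{proof}

We pause to recover the theorem of \cite{Mon} for concave $f$, together with a version for singular values.

\begin{corollary}\label{cor:eigen}
If $f:[0,1]\to\R_+$ is continuous, concave and positive on $(0,1)$, then $1-\lambda_*\geq1-\C_f$ and $\lambda_{\P\P^*}\geq1-\C_f$.
\end{corollary}

\begin{proof}
There is nothing to prove if $f$ is affine. Otherwise, subtracting its chord from $f$ does not increase $\C_f$, and we may add $\epsilon a(1-a)$ and let $\epsilon\to0$. So assume that $f$ is strictly concave and vanishes at $0$ and $1$.

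For $\E_\pi\psi=0$ put $\|\psi\|_f=\sup_{0<a<1}L_\psi(a)/f(a)$. Let $T$ be the time at which the layering of $\psi$ becomes $\{0,1\}$. Then $L_\psi\leq Tf$, with equality on the last non-trivial layer, so $\|\psi\|_f=T$. Theorem \ref{thm:compare} therefore gives $\|\P\psi\|_f\leq\C_f\|\psi\|_f$. Since $\|\cdot\|_f$ is comparable to a norm on mean zero functions, iteration gives $\lambda_*\leq\C_f$. The same argument for $\P^*$ gives $\|\P^*\psi\|_f\leq\|\psi\|_f$. Thus $\|\P\P^*\psi\|_f\leq\C_f\|\psi\|_f$, and we take $\psi$ to be an eigenfunction of $\P\P^*$.
\end{proof}

\subsection{Entropy of a layering}

From now on $f=H$. Given a layering, $t\geq0$ and $c\in(0,1]$, define functions on $(0,1)$ by
$$
r_t=\int_t^\infty H_{K_s}'\,ds,\qquad r^{[c]}=\int_0^\infty\left(\min\{H_{K_s},cH\}\right)'\,ds,
$$
where primes denote derivatives in $a$. Thus $r^{[1]}=r_0$. These functions are non-increasing. They are uniformly bounded, since each minimum is concave and lies between $0$ and $H_{K_s}$, which is affine near both endpoints. Also $r^{[c]}\to r^{[c_0]}$ almost everywhere as $c\to c_0$, since derivatives of convergent concave functions converge almost everywhere.

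The function $r_t$ is constant on each gap of $K_t$. So the Stieltjes measure $d(-e^{r_t})$ on $(0,1)$ is non-negative and is carried by $K_t\cap(0,1)$, which lies in the compact set $K_0\cap(0,1)$. Hence
$$
\J(c)=\int_0^1\left(\int H\,e^{ct\xi}\;d(-e^{r_t})\right)dt
$$
is finite and continuous in $c$. We bound it once from above and once from below.

\begin{lemma}\label{lem:truncate}
For any layering and $0<c<1$,
$$
\int e^{r_0}-\int e^{r^{[c]}}\geq(1-c)\,\J(c).
$$
\end{lemma}

\begin{proof}
Truncate the layers one at a time. Let $M_s=\min\{H_{K_s},cH\}$, $B_s=H_{K_s}-M_s\geq0$, and
$$
q_t=\int_0^tM_s'\,ds+r_t .
$$
Each $q_t$ is non-increasing in $a$. Also $q_0=r_0$, and $q_t=r^{[c]}$ for large $t$. For all but finitely many $t$ we have $\partial_tq_t=-B_t'$. As $B_t$ vanishes at $0$ and $1$, integration by parts gives
$$
-\frac d{dt}\int e^{q_t}=\int e^{q_t}B_t'=\int B_t\;d(-e^{q_t})\geq0 .
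$$
On $K_t\cap(0,1)$ we have $B_t=(1-c)H$. In a neighbourhood of this set $H_{K_s}\geq H_{K_t}>cH$ for all $s\leq t$, and so $q_t=ct\xi+r_t$ there. Since $\xi$ is decreasing, $d(-e^{q_t})\geq e^{ct\xi}\,d(-e^{r_t})$ on this neighbourhood. It follows that
$$
-\frac d{dt}\int e^{q_t}\geq(1-c)\int He^{ct\xi}\;d(-e^{r_t}).
$$
Integrate over $t\geq0$ and discard the contribution of $t>1$.
\end{proof}

For the other bound we tilt Lebesgue measure. For $0\leq t<1$ let
\begin{equation}\label{eqn:tilt}
\theta=1-t,\qquad Z_t=\int e^{t\xi},\qquad \mu_t(da)=\frac{e^{t\xi(a)}}{Z_t}\,da,\qquad m_t=\E_t\,\xi,
\end{equation}
where $\E_t$ is expectation under $\mu_t$.

\begin{lemma}\label{lem:entropy}
For any layering, $\Ent(e^{r_0})\leq2\,\J(1)$.
\end{lemma}

\begin{proof}
Put $Y_t=\int e^{t\xi+r_t}$ and $G=Z_te^{r_t}/Y_t$, so that $G$ is a non-increasing probability density with respect to $\mu_t$. Consider
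$$
\Xi(t)=Z_t\Ent_{\mu_t}(e^{r_t})=\int e^{t\xi+r_t}\,r_t-Y_t\log\frac{Y_t}{Z_t} .
$$
Then $\Xi(0)=\Ent(e^{r_0})$. We claim that $\theta\,\Xi(t)\to0$ as $t\to1$. Indeed, $\theta Z_t\leq1$ because $e^{t\xi}\leq a^{-t}$. Moreover $\mu_t$ concentrates on the first gap of $K_0$, where the uniformly bounded function $r_t$ is constant. It therefore suffices to prove, for all but finitely many $t\in(0,1)$, that
\begin{equation}\label{eqn:goal}
-\frac d{dt}\left(\theta\,\Xi(t)\right)\leq2\int He^{t\xi}\;d(-e^{r_t}).
\end{equation}

Let $\xi_t=H_{K_t}'$. This equals $\xi$ almost everywhere on $K_t$, and equals $\E_0[\xi\,|\,I]$ on each gap $I$. Using $\partial_tr_t=-\xi_t$ and $\frac d{dt}Z_t=m_tZ_t$, we find
$$
\frac{d\Xi}{dt}=Y_t\,\E_t\big[(\xi-\xi_t)\,G\log G-G\,(\xi-m_t)\big].
$$
Define $w=0$ on $K_t$, and $w=\theta\,(\E_t[\xi\,|\,I]-\E_0[\xi\,|\,I])$ on each gap $I$. Since $G$ is constant on gaps,
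$$
-\frac d{dt}\left(\theta\,\Xi(t)\right)=Y_t\,\E_t\big[(1-w)\,G\log G+\theta\,G\,(\xi-m_t)\big].
$$
Lemma \ref{lem:Appendix}(i) gives $0\leq w\leq1+t\theta$. As $-G\log G\leq(1-G)_+$, the last expectation is at most
$$
\Phi(G):=\E_t\big[(1-\min\{w,1\})\,G\log G+t\theta\,(1-G)_++\theta\,G\,(\xi-m_t)\big].
$$
With $t$ and $w$ held fixed, $\Phi$ is a convex functional.

Let $p=p(a)=\mu_t((0,a))$ and $G_a=\1_{(0,a)}/p(a)$. The density $G$ is a mixture of the densities $G_a$. The mixing measure is $p\;d(-G)$ on $(0,1)$, together with an atom at $a=1$, where $\Phi(G_1)=0$. For $a<1$ we have $G_a\log G_a\geq0$, so parts (ii) and (iii) of Lemma \ref{lem:Appendix} give
$$
p\,\Phi(G_a)\leq p\log\frac1p+t\theta\,p(1-p)+\theta\int_0^a(\xi-m_t)\,d\mu_t\leq\frac{2H(a)e^{t\xi(a)}}{Z_t} .
$$
By convexity,
$$
Y_t\,\Phi(G)\leq\frac{2Y_t}{Z_t}\int He^{t\xi}\;d(-G)=2\int He^{t\xi}\;d(-e^{r_t}),
$$
which proves \eqref{eqn:goal}.
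\end{proof}

The two lemmas combine into a monotonicity property.

\begin{lemma}\label{lem:monotone}
For any layering, $F(c)=\sqrt c\,\log\int\exp\big(r^{[c]}/\sqrt c\big)$ is non-decreasing on $(0,1]$.
\end{lemma}

\begin{proof}
The function $F$ is continuous, so it is enough to show for each $c_0\in(0,1]$ that
\begin{equation}\label{eqn:dini}
\liminf_{c\uparrow c_0}\frac{F(c_0)-F(c)}{c_0-c}\geq0 .
\end{equation}

First take $c_0=1$. Let $\Lambda(c,\beta)=\beta^{-1}\log\int e^{\beta r^{[c]}}$ and $Y_0=\int e^{r_0}$, so that $F(c)=\Lambda(c,c^{-1/2})$. The derivative
$$
\partial_\beta\Lambda(c,\beta)=\frac{\Ent\big(e^{\beta r^{[c]}}\big)}{\beta^2\int e^{\beta r^{[c]}}}
$$
is jointly continuous, by bounded convergence. Hence, as $c\uparrow1$,
$$
F(c)-\Lambda(c,1)=(1-c)\,\frac{\frac12\Ent(e^{r_0})+o(1)}{Y_0} .
$$
On the other hand, Lemma \ref{lem:truncate} and $\log x\leq x-1$ give
$$
\Lambda(c,1)-F(1)\leq-(1-c)\,\frac{\J(1)+o(1)}{Y_0} .
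$$
Adding these and applying Lemma \ref{lem:entropy} proves \eqref{eqn:dini} at $c_0=1$, for every layering.

Now let $c_0<1$, and put $\hat K_s=\{a:H_{K_s}(a)\geq c_0H(a)\}$. This set contains $K_s$. On a gap of $K_s$ the function $c_0H-H_{K_s}$ is strictly concave and is non-positive at both ends, so it is positive on an open subinterval, possibly empty. If the gap ends at $0$ or $1$ then so does this subinterval, because $H$ has infinite slope there. Thus $(\hat K_s)$ is a layering, and
$$
\min\{H_{K_s},c_0H\}=c_0H_{\hat K_s} .
$$
Consider the layering $\tilde K_t=\hat K_{t/\sqrt{c_0}}$. For $\gamma\in(0,1]$ its associated functions are $\tilde r^{[\gamma]}=r^{[\gamma c_0]}/\sqrt{c_0}$, and so $\tilde F(\gamma)=F(\gamma c_0)/\sqrt{c_0}$. Inequality \eqref{eqn:dini} for $\tilde F$ at $1$ is therefore \eqref{eqn:dini} for $F$ at $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
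Take $c\in(0,1]$ with $c\geq\C_H$, and let $\E_\pi\psi=0$. Choose a layering for $\psi$ by Lemma \ref{lem:layers}, so that $r_0=\psi^\downarrow$. Theorem \ref{thm:compare} says that $\int_0^a(\P\psi)^\downarrow\leq\int_0^ar^{[c]}$ for every $a$, with equality at $a=1$. By the Hardy--Littlewood--P\'olya majorization inequality and Lemma \ref{lem:monotone},
$$
\sqrt c\,\log\E_\pi e^{\P\psi/\sqrt c}\leq F(c)\leq F(1)=\log\E_\pi e^\psi .
$$
Applying \eqref{eqn:DV} with the test function $\P\psi/\sqrt c$, we get
$$
\E_{\sigma\P}\,\psi=\E_\sigma\P\psi\leq\sqrt c\,D(\sigma\|\pi)+\log\E_\pi e^\psi .
$$
Take the supremum over $\psi$ in \eqref{eqn:DV} for $\sigma\P$, and then the infimum over $c$.
\end{proof}

\begin{remark}
For a positive density $g$, \eqref{eqn:DV} gives $\E_\pi[(\P^*g)\log g]\leq\Ent_\pi(\P^*g)$, and hence $\E_\pi[(g-\P^*g)\log g]\geq\delta\Ent_\pi(g)$. So every lower bound on $\delta$ in this paper is also a lower bound on the modified log-Sobolev constant.
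\end{remark}

\section{Cheeger Inequalities}\label{sec:cheeger}

By symmetry, only sets with $0<a=\pi(A)\leq1/2$ need to be considered. For numbers $a,b$ write
$$
D(b\|a)=H(a)+H'(a)(b-a)-H(b)=a\,\varphi\Big(\frac ba\Big)+(1-a)\,\varphi\Big(\frac{1-b}{1-a}\Big),
$$
where $\varphi(x)=x\log x-x+1\geq0$. Both $g_A(u)=\pi(A_u)/a$ and $\bar g_A(u)=(1-\pi(A_u))/(1-a)$ are probability densities on $(0,1)$, and
\begin{equation}\label{eqn:bregman}
H(a)\,(1-\C_H(A))=\int D(\pi(A_u)\|a)\,du=a\Ent(g_A)+(1-a)\Ent(\bar g_A).
\end{equation}

\subsection{A two-sided inequality}

\begin{definition}
Let $\pi_A$ be $\pi$ conditioned on $A$. The {\em entropic Cheeger constant} is
$$
h_{ent}=\min_{0<\pi(A)\leq1/2}h_{ent}(A),\qquad h_{ent}(A)=1-\frac{D(\pi_A\P\|\pi)}{D(\pi_A\|\pi)} .
$$
\end{definition}

With $v(y)=\P^*(y,A)$, direct calculation gives
$$
h_{ent}(A)=\frac{\E_\pi[v\log(1/v)]}{a\log(1/a)} .
$$
The numerator is a measure of the boundary of $A$, as only states with $0<v<1$ contribute to it.

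\begin{theorem}\label{thm:twosided}
Every finite, irreducible Markov kernel satisfies
$$
h_{ent}\geq\delta\geq\max\left\{\frac{h_{ent}^2}{20},\ \frac{h_{ent}\,\lambda_{\P\P^*}}{24}\right\}.
$$
\end{theorem}

\begin{proof}
The upper bound holds by definition. Fix $A$ with $a\leq1/2$, and let $\ell=h_{ent}(A)\log(1/a)$. Since $v\log(1/v)=\int_0^v(\log(1/u)-1)\,du$,
$$
\ell=\frac1a\,\E_\pi\Big[v\log\frac1v\Big]=\int g_A(u)\Big(\log\frac1u-1\Big)du .
$$
Compare $g_A$ with the probability density $\beta u^{\beta-1}$, where $\beta=1/(1+\ell)$. Non-negativity of relative entropy gives
$$
\Ent(g_A)\geq\int g_A(u)\log(\beta u^{\beta-1})\,du=\ell-\log(1+\ell)\geq\frac{\ell^2}{2(1+\ell)} .
$$
Also $H(a)\leq2a\log(1/a)$ for $a\leq1/2$. So \eqref{eqn:bregman} and Theorem \ref{thm:main} show that
$$
\delta\geq\min_{0<\pi(A)\leq1/2}\ \frac{h_{ent}(A)}8\cdot\frac\ell{1+\ell} .
$$
Since $\ell\geq h_{ent}\log2$ and $h_{ent}\leq1$, we have $\frac\ell{1+\ell}\geq\frac{\log2}{1+\log2}\,h_{ent}\geq\frac25h_{ent}$. This gives the first lower bound. For the second, note that
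$$
\ell\geq\frac{\E_\pi[v(1-v)]}a\geq(1-a)\,\lambda_{\P\P^*}\geq\frac{\lambda_{\P\P^*}}2,
$$
and so $\frac\ell{1+\ell}\geq\frac13\lambda_{\P\P^*}$.
\end{proof}

In particular, $\delta$ and $h_{ent}$ agree up to a constant factor on any family of chains with $\lambda_{\P\P^*}$ bounded below. The constants $20$ and $24$ have not been optimized, but the square is needed.

\begin{example}
For the lazy simple random walk on a cycle of length $n$, every proper non-empty set has a state with $1/4\leq v\leq3/4$. So $h_{ent}$ is at least of order $1/n$, while $\delta\leq\lambda_{\P\P^*}=O(1/n^2)$. Both lower bounds in Theorem \ref{thm:twosided} cannot then be raised to a constant multiple of $h_{ent}$, and the first has the correct order.
\end{example}

\subsection{Edge and vertex expansion}

Following \cite{Mon}, let $\Psi(A)=\frac12\int|\pi(A_u)-\pi(A)|\,du$. This equals $\Q(A,A^c)$ for a lazy chain. Let $\N(A)=\{y:\Q(A,y)>0\}$, and let $\hat\P_0$ be the least non-zero entry of $\P^*$.

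\begin{corollary}\label{cor:mixed}
Every finite, irreducible Markov kernel satisfies
$$
\delta\geq\min_{0<\pi(A)\leq1/2}\frac1{H(\pi(A))}\,\max\left\{\frac{\Psi(A)^2}{\pi(A)\pi(A^c)},\ \frac{\hat\P_0}2\,D\big(\pi(\N(A))\,\big\|\,\pi(A)\big)\right\}.
$$
\end{corollary}

\begin{proof}
Pinsker's inequality gives $\Ent(g_A)\geq2\Psi(A)^2/a^2$ and $\Ent(\bar g_A)\geq2\Psi(A)^2/(1-a)^2$. So \eqref{eqn:bregman} is at least $2\Psi(A)^2/(a(1-a))$. Also $A_u=\N(A)$ for $0<u\leq\hat\P_0$, so \eqref{eqn:bregman} is at least $\hat\P_0\,D(\pi(\N(A))\|a)$. Now apply Theorem \ref{thm:main}.
\end{proof}

For lazy reversible chains, bounds of the order of the edge term can also be reached through the log-Sobolev constant \cite{Houdre,Miclo}. The vertex term can go beyond that constant.

\begin{example}
Fix $\epsilon>0$. Consider the lazy simple random walk on a $\Delta$-regular graph with $n$ vertices, where $\Delta$ is large in terms of $\epsilon$ and $\log\Delta\leq\sqrt{\log n}$. Suppose that the spectral gap is at least $\epsilon$, and that $|\N(A)|\geq\epsilon\Delta|A|$ whenever $|A|\leq n/\Delta^2$.

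We use $H(a)\leq a\log(e/a)$ in Corollary \ref{cor:mixed}. For $|A|\leq n/\Delta^2$ the vertex term is at least $\varphi(\epsilon\Delta)/(4\Delta\log(en))$. For larger sets $\Psi(A)\geq\epsilon a(1-a)$, so the edge term is at least $\epsilon^2/(2\log(e\Delta^2))$. A single vertex shows that $h_{ent}\leq\log(\Delta+1)/\log n$. Hence $\delta$ has order exactly $\log\Delta/\log n$, whereas the log-Sobolev constant is at most $1/\log n$.
\end{example}

\subsection{Other choices of $f$}

A set-by-set estimate of any smooth concave congestion can be turned into an entropy bound.

\begin{corollary}\label{cor:anyf}
Let $f:[0,1]\to\R_+$ be strictly concave, and differentiable on $(0,1)$. Suppose that $\kappa(a)\geq0$ and
$$
D(b\|a)\geq\kappa(a)\,\big(f(a)+f'(a)(b-a)-f(b)\big)
$$
for all $a\in(0,1/2]$ and $b\in[0,1]$. Then, with $a=\pi(A)$,
$$
\delta\geq\min_{0<a\leq1/2}\frac{\kappa(a)f(a)}{2H(a)}\,\big(1-\C_f(A)\big).
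$$
In particular,
$$
\delta\geq\min_{0<a\leq1/2}\frac{a(1-a)}{H(a)}\,\Big(1-\C_{\sqrt{a(1-a)}}(A)\Big).
$$
\end{corollary}

\begin{proof}
Put $b=\pi(A_u)$, integrate over $u$, and use \eqref{eqn:bregman}. For $f(a)=\sqrt{a(1-a)}$ the bracket equals $X/(2f(a))$, where $X=(\sqrt{b(1-a)}-\sqrt{a(1-b)})^2$. By Jensen's inequality,
$$
D(b\|a)\geq-2\log\big(\sqrt{ab}+\sqrt{(1-a)(1-b)}\big)=-\log(1-X)\geq X .
$$
So we may take $\kappa=2f$.
\end{proof}

\section{Optimality of the constant}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
The infimum of $\delta/(1-\C_H)$, over finite irreducible kernels with $\C_H<1$, is $1/2$. Moreover, $\sqrt{\C_H}$ cannot be replaced in Theorem \ref{thm:main} by $\C_H^{\,\beta}$ for any $\beta>1/2$.
\end{theorem}

\begin{proof}
Fix $y\in(0,1/2)$ and $n\geq1$, and set
$$
a_k=(1-y)^k,\qquad W_k=\frac{y\,a_k\log(e/a_k)}{\varphi(1+y)} .
$$
The state space is divided into blocks $J_0,\ldots,J_n$, with $\pi(J_k)=ya_k$ for $k<n$ and $\pi(J_n)=a_n$. Thus $\pi(J_k\cup\cdots\cup J_n)=a_k$. For each $1\leq k\leq n$ there is a pair of states $e_k^-\in J_{k-1}$ and $e_k^+\in J_k$, each of mass $\epsilon W_k$. The rest of $J_k$ is a single state $z_k$.

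A step of the chain has two halves. First, if the state is $e_k^\pm$, its sign is chosen afresh uniformly. Then the state is resampled from $\pi$ conditioned on the current block. Both halves preserve $\pi$, and the chain is irreducible. We let $\epsilon\to0$ with $y$ and $n$ fixed.

\medskip\noindent{\em Congestion.} We claim that $1-\C_H\geq(1-o(1))\epsilon$. The number of sets is fixed, so it suffices to treat one non-empty set $A$, and by symmetry we may assume $z_0\notin A$. The function $\P^*(\cdot,A)$ takes a constant value $v_i$ on $J_i$, and $v_i=\1_A(z_i)+O(\epsilon)$.

If $A$ contains no $z_i$, then $\int H(\pi(A_u))\,du=O(\epsilon)$ while $H(\pi(A))$ has order $\epsilon\log(1/\epsilon)$. In this case $\C_H(A)\to0$.

Otherwise let $k\geq1$ be least with $z_k\in A$, and let $a$ be the total mass of the blocks $J_i$ with $z_i\in A$. Then $a\leq a_k$ and $\pi(A)=a+O(\epsilon)$. Let $\alpha\in\{0,\frac12,1\}$ be the fraction of the pair $e_k^\pm$ that lies in $A$. Then
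$$
v_{k-1}\geq\frac{\alpha\,\epsilon W_k}{\pi(J_{k-1})},\qquad 1-v_k\geq\frac{(1-\alpha)\,\epsilon W_k}{\pi(J_k)} .
$$
For $u\leq v_{k-1}$ we have $\pi(A_u)\geq a+\pi(J_{k-1})$, and for $u>v_k$ we have $\pi(A_u)\leq a-\pi(J_k)$. Both blocks have mass at least $ya$. If $j\geq ya$ and $0\leq a\pm j\leq1$, then convexity of $\varphi$ and $\varphi(1-y)\geq\varphi(1+y)$ give
$$
\frac{D(a\pm j\|a)}j\geq\frac{\varphi(1\pm j/a)}{j/a}\geq\frac{\varphi(1+y)}y .
$$
So the integral in \eqref{eqn:bregman} is at least
$$
(1-o(1))\,\epsilon W_k\,\frac{\varphi(1+y)}y=(1-o(1))\,\epsilon\,a_k\log\frac e{a_k}\geq(1-o(1))\,\epsilon\,H(\pi(A)).
$$
This proves the claim.

\medskip\noindent{\em Entropy.} Let $g(z_k)=1/a_k$ and $g(e_k^\pm)=\frac12(1/a_{k-1}+1/a_k)$. The first half-step fixes the measure $g\pi$, and the second replaces $g$ by its block averages. Since $\Ent_\mu(g)\leq b\,\E_\mu\varphi(g/b)$ for every $b>0$,
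\begin{align*}
\Ent_\pi(g)-\Ent_\pi(\P^*g)
&\leq\sum_{k=0}^n\sum_{x\in J_k}\frac{\pi(x)}{a_k}\,\varphi(a_kg(x))\\
&=\epsilon\sum_{k=1}^n\frac{W_k}{a_k}\left[\varphi\Big(1-\frac y2\Big)+(1-y)\,\varphi\Big(1+\frac y{2(1-y)}\Big)\right]\\
&=\epsilon\,\Big(\frac12+O(y)\Big)\,y\sum_{k=1}^n\log\frac e{a_k} ,
\end{align*}
where the constant in $O(y)$ is absolute. Also
$$
\lim_{\epsilon\to0}\Ent_\pi(g)\geq y\sum_{k=1}^n\log\frac1{a_k}-(ny+1)\log(ny+1).
$$
For fixed $y$, the sum of $\log(1/a_k)$ has order $n^2$. Letting $\epsilon\to0$, then $n\to\infty$, and then $y\to0$, we obtain chains with $\delta\leq(\frac12+o(1))\epsilon$ and $\C_H\leq1-(1-o(1))\epsilon$. Together with Theorem \ref{thm:main}, this proves both assertions.
\end{proof}

\begin{remark}
These chains are not reversible. We have not determined the best constant when only reversible kernels are allowed.
\end{remark}

\appendix
\section{Appendix}

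Here we prove the estimates used in Lemma \ref{lem:entropy}. The notation is that of \eqref{eqn:tilt}.

\begin{lemma}\label{lem:Appendix}
Let $0\leq t<1$ and $0<a<1$. Put $p=\mu_t((0,a))$ and $S=H(a)e^{t\xi(a)}/Z_t$. Then
\begin{enumerate}
\item[(i)] $0\leq\E_t[\xi\,|\,I]-\E_0[\xi\,|\,I]\leq m_t\leq\frac1\theta+t$ for every non-empty open interval $I\subset(0,1)$;
\item[(ii)] $p\log(1/p)\leq S$;
\item[(iii)] $\theta\int_0^a(\xi-m_t)\,d\mu_t+t\theta\,p(1-p)\leq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Chebyshev's association inequality: reweighting a measure on an interval by a non-increasing function does not lower the mean of a non-increasing function. The first inequality is an instance of this.

Let $I=(a_1,a_2)$, $b(x)=a_1+x(a_2-a_1)$ and $\zeta(x)=\xi(b(x))$. The point $b(x)$ is a convex combination of $1$, $0$ and $x$, with weight $a_2-a_1$ on $x$. By concavity, $b(x)(1-b(x))\geq(a_2-a_1)\,x(1-x)$. As $\xi'(x)=-1/(x(1-x))$, both $\zeta$ and $\xi-\zeta$ are non-increasing. Two applications of the association inequality, and $\int\xi=0$, give
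$$
\E_t[\xi\,|\,I]=\frac{\int\zeta e^{t\zeta}}{\int e^{t\zeta}}\leq\E_t\zeta=m_t-\E_t(\xi-\zeta)\leq m_t-\int(\xi-\zeta)=m_t+\E_0[\xi\,|\,I].
$$
Finally, $Z_t=\Gamma(1-t)\Gamma(1+t)=\prod_{n\geq1}(1-t^2/n^2)^{-1}$, and so
$$
m_t=\frac d{dt}\log Z_t=\frac1{1-t}-\frac1{1+t}+\sum_{n\geq2}\frac{2t}{n^2-t^2}\leq\frac1\theta-\frac12+\frac{3t}2\leq\frac1\theta+t .
$$

For the other two parts, regard everything as a function of $p\in[0,1]$. Let $R=a(1-a)e^{t\xi}/Z_t$. Both $R$ and $S$ vanish at $p=0$ and $p=1$. Since $dp/da=e^{t\xi}/Z_t$,
$$
\frac{d\xi}{dp}=-\frac1R,\qquad\frac{dR}{dp}=\theta-2a,\qquad\frac{dS}{dp}=\theta\xi-t\,k(a),
$$
where
$$
k(a)=\frac{H(a)}{a(1-a)}-\xi(a)=\frac a{1-a}\log\frac1a+\frac{1+a}a\log\frac1{1-a} .
$$
The first term on the right equals $1-\sum_{n\geq1}\frac{(1-a)^n}{n(n+1)}$, so its derivative is at least $\frac12$. The second equals $(1+a)\sum_{n\geq0}\frac{a^n}{n+1}$, so its derivative is at least $\frac32$. Thus $k'\geq2$.

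The density of $\mu_t$ is non-increasing, so $a=a(p)$ is convex with $a(0)=0$. Hence
$$
\int_0^pa(x)\,dx=p\int_0^1a(px)\,dx\leq p^2\int_0^1a(x)\,dx=\frac{\theta p^2}2,
$$
where the last equality follows from $R=0$ at $p=1$. As $R=\theta p-2\int_0^pa(x)\,dx$, we obtain
\begin{equation}\label{eqn:R}
\theta\,p(1-p)\leq R\leq\theta p .
\end{equation}

(ii) The function $S-p\log(1/p)$ has derivative $\theta\xi+\log p+1-tk$. This is non-increasing, since $k$ increases and $\frac d{dp}(\theta\xi+\log p)=\frac1p-\frac\theta R\leq0$ by \eqref{eqn:R}. The function is therefore concave. It vanishes at both ends, so it is non-negative.

(iii) The function $S-\theta\int_0^a(\xi-m_t)\,d\mu_t-tR$ vanishes at both ends. Its derivative in $p$ is $-t\,(k(a)-2a)$ plus a constant, which is non-increasing because $k'\geq2$. So this function is also non-negative, and the lower bound in \eqref{eqn:R} completes the proof.
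\end{proof}

\end{document}
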